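\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}

\begin{document}

\title[Minimal identities over the Grassmann algebra]
{Minimal identities for matrices over the Grassmann algebra in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n,m\ge2$. We prove that $n\times n$ matrices over the Grassmann algebra of rank $m$ satisfy the standard identity of degree $2\lfloor m/2\rfloor+4n-4$. This settles a conjecture of B.\ A.\ Bal\'azs and Sz.\ M\'esz\'aros in characteristic zero. In odd characteristic $p$, we show that the minimal degree is the smaller of this number and $(2n-1)p+1$. We also sharpen the Cayley--Hamilton identity of P.\ E.\ Frenkel so that its degree is minimal over every base ring, and we find the minimal Capelli identity over every field.
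\end{abstract}

\maketitle

\section{Notations}
Throughout, $R$ is a nonzero commutative ring with identity, and $E^m$ is the $R$-algebra generated by $v_1,\dots,v_m$ subject to $v_i^2=0$ and $v_iv_j=-v_jv_i$. The monomials of degree at least $r$ span an ideal $E^m_{\ge r}$. An element is \emph{even} (\emph{odd}) if it is a combination of monomials of even (odd) degree. Even elements are central; odd elements anticommute and have square zero.

The ring of $n\times n$ matrices over a ring $\mathfrak A$ is $M_n\mathfrak A$, and the $e_{ij}$ are the matrix units. We put $(l)_k=l(l+1)\cdots(l+k-1)$. For a multi-index $\alpha$, the product of the factorials of its entries is $\alpha!$.

\section{Cayley--Hamilton identity}
For $A\in M_nE^m$, let $A_0$ be the degree zero part and $A_{\rm ev}$ the even part of $A$. Put
\[f(x)=\det(xI-A_0),\qquad \chi(x)=\det(xI-A_{\rm ev}).\]
The coefficients of $f$ lie in $R$, and those of $\chi$ are even.

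Improving on L.\ M\'arki, J.\ Meyer, J.\ Szigeti and L.\ van Wyk \cite{MMSzW}, P.\ E.\ Frenkel \cite[Theorem 1]{F} proved that $f(A)^{\lceil m/2\rceil+1}=0$. He showed that the degree is minimal over fields of characteristic zero or greater than $\lceil m/2\rceil$. If even coefficients are allowed, Szigeti \cite{Sz} had found a monic equation of degree $2n^2$, whatever the rank. We strengthen both results. Let $e$ be the least positive integer such that
\[e>\lceil m/2\rceil\quad\text{or}\quad e!=0\text{ in }R.\]
For a field of characteristic $p>0$, this is $\min(\lceil m/2\rceil+1,\,p)$.

\begin{Th}\label{CH}
Let $A\in M_nE^m$.

(a) For all $k\ge1$, we have $f(A)^k\in k!\cdot M_nE^m_{\ge 2k-1}$. In particular, $f(A)^e=0$.

(b) We have $\chi(A)^{n+1}=0$.
\end{Th}

As in \cite{F}, we reduce to the case where $A_0$ is diagonal. We then diagonalize $A$ itself, by a familiar lifting argument.

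\begin{Lemma}\label{diag}
Let $\mathfrak J$ be a nilpotent ideal of a ring, and let $\la_1,\dots,\la_n$ be central elements with invertible differences. If $A\equiv\diag(\la_i)$ modulo $\mathfrak J$, then $P^{-1}AP$ is diagonal for some $P\equiv I$.
\end{Lemma}

\begin{proof}
Suppose that the off-diagonal entries $a_{ij}$ lie in $\mathfrak J^r$. Let $C$ have zero diagonal and $c_{ij}=a_{ij}/(\la_j-\la_i)$. The off-diagonal entries of $(I+C)^{-1}A(I+C)$ lie in $\mathfrak J^{r+1}$. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CH}]
(a) We may take the coordinates of $A$ to be indeterminates and $R$ to be the polynomial ring that they generate over $\Z$. Substitute $A_0=g\diag(\la_i)g^{-1}$, where the $\la_i$ and the entries of $g$ are new indeterminates, and invert $\det g$ and the differences of the $\la_i$. This maps $R$ to a torsion-free ring $S$. The map is injective modulo every prime, because matrices with distinct eigenvalues are dense over any algebraically closed field. So an element of $R$ is zero, or divisible by $k!$, as soon as its image is, and we may work over $S$.

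By Lemma~\ref{diag}, $A$ is conjugate to $\diag(\la_i+u_i)$ with $u_i\in E^m_{\ge1}$. Hence $f(A)$ is conjugate to the diagonal matrix with entries
\begin{equation}\label{wi}
w_i=u_i\prod_{j\ne i}(\la_i-\la_j+u_i)\in E^m_{\ge1}.
\end{equation}
Write $w_i$ as the sum of its odd part and of multiples of nonconstant even monomials. These summands commute and have square zero. Thus $w_i^k$ is $k!$ times a sum of products of $k$ distinct summands. Each such product lies in $E^m_{\ge2k-1}$.

(b) Every matrix is a homomorphic image of the one whose even part is a generic matrix $A_0$ and whose odd part consists of the generators of $E^{n^2}$. For this matrix, $\chi=f$. Passing to $S$ and conjugating by $g$, we get $A=\diag(\la_i)+(\theta_{ij})$ with $\theta_{ij}$ odd. Take $P$ as in Lemma~\ref{diag}. The $(i,i)$ entry of $AP=P\diag(\la_i+u_i)$ reads $p_{ii}u_i=\sum_j\theta_{ij}p_{ji}$, and $p_{ii}$ is invertible. So $u_i$ and $w_i$ lie in the ideal generated by the $n$ odd elements $\theta_{i1},\dots,\theta_{in}$. The $(n+1)$-th power of this ideal is zero.
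\end{proof}

The degree $ne$ obtained in (a) is minimal for every $R$.

\begin{Pro}
Some element of $M_nE^m$ satisfies no monic polynomial over $R$ of degree less than $ne$.
\end{Pro}

\begin{proof}
Following \cite{F}, let $v=v_1v_2+v_3v_4+\cdots$, ending with $v_m$ alone if $m$ is odd. Its $\lceil m/2\rceil$ summands commute and have square zero. Put $A=e_{12}+\dots+e_{n-1,n}+ve_{n1}$, so that $A^n=vI$. The $(1,n)$ entry of a monic polynomial of degree $ne-1$ in $A$ has the form $v^{e-1}+\sum_{q<e-1}c_qv^q$ with $c_q\in R$. The product of the first $e-1$ summands of $v$ occurs here with coefficient $(e-1)!\ne0$.
\end{proof}

\section{Capelli identity}
The Capelli identity of $x$-degree $k$ is
\[\sum_{\pi\in\mathfrak S_k}(-1)^\pi y_0x_{\pi(1)}y_1\cdots x_{\pi(k)}y_k=0.\]
By \cite[Theorem 5 and Proposition 6]{F}, it holds in $M_nE^m$ for $k=n^2+2\lfloor m/2\rfloor+1$, and this is minimal over fields of characteristic zero or greater than $2\lceil\lfloor m/2\rfloor/n^2\rceil$. In characteristic 2, the ring $E^m$ is commutative and the minimum is $n^2+1$. The remaining cases are quickly settled.

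\begin{Pro}
Over a field of odd characteristic $p$, the least $x$-degree of a Capelli identity of $M_nE^m$ is $\min(n^2+2\lfloor m/2\rfloor,\,pn^2)+1$.
\end{Pro}

\begin{proof}
Let $k=pn^2+1$, and let each argument be a monomial times a matrix unit. Some $p+1$ of the $x_i$ involve the same unit. If two of their monomials are even, then exchanging these two arguments cancels the terms in pairs. Otherwise $p$ of the monomials are odd. Permuting these arguments does not change a signed term, so the sum is a multiple of $p!$. For the lower bound, apply the quoted result to the subalgebra of rank $\min(2\lfloor m/2\rfloor,(p-1)n^2)$.
\end{proof}

\section{Standard identity}
The standard identity of degree $k$ is the vanishing of
\[s_k(x_1,\dots,x_k)=\sum_{\pi\in\mathfrak S_k}(-1)^\pi x_{\pi(1)}\cdots x_{\pi(k)}.\]
It implies the one of degree $k+1$. For even $k$ the two are equivalent, as one sees by substituting 1 for a variable. For $n\times n$ matrices over a commutative ring, the minimal degree is $2n$, by the Amitsur--Levitzki theorem \cite{AL}.

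For $M_nE^m$, the upper bounds of \cite{MMSzW} were lowered in \cite{F} to $2n(\lfloor m/2\rfloor+1)$ and $2\lfloor(n^2+1)/2\rfloor+2\lfloor m/2\rfloor$. B.\ A.\ Bal\'azs and Sz.\ M\'esz\'aros \cite{BM} proved the lower bound $2\lfloor m/2\rfloor+4n-4$ for $n,m\ge2$. Their example takes a value involving large factorials, so it applies in zero or large characteristic. They proved the matching upper bound for $m=2,3$ and conjectured it for all $m\ge2$ \cite[Conjecture 1.3]{BM}. In positive characteristic, it follows from a theorem of A.\ R.\ Kemer \cite{K} that the minimal degree is bounded as $m$ grows. We prove the conjectured upper bound and determine the minimal degree over every field.

\begin{Th}\label{st}
Let $n,m\ge2$.

(a) For every $R$, the standard identity of degree $2\lfloor m/2\rfloor+4n-4$ holds in $M_nE^m$.

(b) If $R$ is a field of characteristic $p$, then the minimal degree of a standard identity of $M_nE^m$ is
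\[\begin{cases}
2\lfloor m/2\rfloor+4n-4&\text{if }p=0,\\
\min\bigl(2\lfloor m/2\rfloor+4n-4,\ (2n-1)p+1\bigr)&\text{if $p$ is odd},\\
2n&\text{if }p=2.
\end{cases}\]
\end{Th}

In particular, in odd characteristic the minimal degree for the Grassmann algebra of infinite rank is $(2n-1)p+1$. The case $p=2$ is the Amitsur--Levitzki theorem. The other upper bounds are proved in this section, and the lower bounds in the next.

We adapt S.\ Rosset's proof \cite{Ro} of the Amitsur--Levitzki theorem, using two generic matrices instead of one. Let $X=(x_{ij})$ consist of the generators of a Grassmann algebra $\Lambda$ over $\Z[y_{ij}]$, and let $Y=(y_{ij})$. For matrices $A,B$ with even entries, write
\[T_d(A,B)=AXBXAX\cdots\]
for the alternating product with $d$ factors $X$ that ends with $A$ or $B$. The part of $y$-degree $r$ of $T_d\bigl((I-Y)^{-1},(I+Y)^{-1}\bigr)$ is
\[W_{d,r}=\sum_{r_0+\dots+r_d=r}(-1)^{r_1+r_3+\cdots}\,Y^{r_0}XY^{r_1}\cdots XY^{r_d}.\]
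The \emph{weight} of a monomial $x^Jy^\alpha$ in a polynomial or power series is $\alpha!$ times its coefficient. For a prime $p$, let $\F$ be the ideal of $\Lambda$ generated by $p$ and all $y_{ij}^p$.

\begin{Lemma}\label{generic}
(a) If $W_{d,r}=0$ whenever $d+r=k$ and $r\le m$, then $s_k$ vanishes on $M_nE^m$. If $pR=0$, it suffices that the entries of these $W_{d,r}$ lie in $\F$.

(b) If a monomial has weight $\gamma$ in an entry of $W_{d,r}$, then some value of $s_{d+r}$ on $M_nE^r$ has the entry $\pm\gamma v_1\cdots v_r$.
\end{Lemma}

\begin{proof}
Let $C_i,C_j'\in M_nR$, let the $g_i$ be even monomials, and let the $h_j$ be odd monomials. We claim that
\[s_{d+r}(g_1C_1,\dots,g_dC_d,h_1C_1',\dots,h_rC_r')=\pm g_1\cdots g_dh_1\cdots h_r\,W,\]
where $W$ is the coefficient of $\xi_1\cdots\xi_d\eta_1\cdots\eta_r$ in $W_{d,r}$ evaluated at $X=\sum\xi_iC_i$ and $Y=\sum\eta_jC'_j$. Here the $\xi_i$ are Grassmann generators and the $\eta_j$ are central variables with square zero.

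Indeed, the sign of a permutation of the arguments is a product of three signs. That of the order of the $C_i$ is reproduced by the $\xi_i$. That of the order of the $C_j'$ is cancelled by the $h_j$. The third counts the pairs in which a $C'_j$ precedes a $C_i$. If $r_i$ of the $C_j'$ are preceded by exactly $i$ matrices of the first kind, there are $\sum(d-i)r_i\equiv dr+r_1+r_3+\cdots\pmod2$ such pairs. This proves the claim.

Part (a) follows by multilinearity: $h_1\cdots h_r=0$ for $r>m$, and if $pR=0$ then the entries of $\sum\eta_jC_j'$ have zero $p$-th power. For (b), take $g_i=1$ and $h_j=v_j$. Let the $C_i$ be the matrix units indexed by $J$, and let the $C'_j$ be matrix units with multiplicities $\alpha$.
\end{proof}

We shall use some classical formulas. For a column $a$ and a row $\bar a$ of $N$ commuting indeterminates each, define a linear functional by $\langle a^\alpha\bar a^{\alpha'}\rangle=\alpha!$ if $\alpha=\alpha'$, and $0$ otherwise. All other symbols are treated as constants. This is the average with respect to the standard complex Gaussian measure, so it is unitarily invariant. For a polynomial $F$, we have
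\begin{equation}\label{gauss}
\langle F(a,\bar a)\exp(\bar aMa)\rangle=\det(I-M)^{-1}\bigl\langle F\bigl((I-M)^{-1}a,\bar a\bigr)\bigr\rangle
\end{equation}
as formal power series in the commuting entries of $M$. If $F$ is homogeneous of degree $l$ in $a$, then
\begin{equation}\label{radial}
\langle(\bar aa)^kF\rangle=(l+N)_k\langle F\rangle.
\end{equation}
If $Z_1,Z_2$ have odd entries, then $\tr(Z_1Z_2)^j=-\tr(Z_2Z_1)^j$. Over $\Q$, this gives the known relation (see e.g.\ \cite{LL})
\begin{equation}\label{recip}
\det(I-tZ_1Z_2)\det(I-tZ_2Z_1)=1.
\end{equation}

Put $c_j(A,B,X)=\frac1j\tr(AXBX)^j$. Let $A=U^{-1}$ and $B=V^{-1}$, and let $\delta U$, $\delta V$, $\delta X$ be variations, the last one odd. Moving the varied factor to the front of each trace, we find the first variation
\begin{multline}\label{var}
\delta c_j=-\tr\bigl(\delta U\,T_{2j}(A,B)\bigr)+\tr\bigl(\delta V\,T_{2j}(B,A)\bigr)\\
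+\tr\bigl(\delta X\,(T_{2j-1}(B,A)-T_{2j-1}(A,B))\bigr).
\end{multline}

The next lemma is the key step. The weaker relation $(AXBX)^{2n}=0$ is a case of the double Capelli identity of \cite{GS}.

\begin{Lemma}\label{key}
Let $n\ge2$. For all $A,B$ with even entries, $T_d(A,B)=0$ for $d\ge4n-4$, and $T_{4n-5}(A,B)=T_{4n-5}(B,A)$.
\end{Lemma}

\begin{proof}
We may assume that $A,B$ are generic and work over $\Q$. First observe that
\[(\bar aX^2a)^n=\pm n!\prod_i(\bar aX)_i\prod_i(Xa)_i=0.\]
Indeed, $a_1\prod_i(\bar aX)_i$ has the factor $\bar aXa$, which annihilates $\prod_i(Xa)_i$, and $a_1$ is not a zero divisor. Replacing $\bar a$ by $\bar aB$, and using \eqref{recip} and \eqref{gauss} with $F=1$, we get
\[(-1)^n\det(XBX)=\langle(\bar aBX^2a)^n\rangle/n!=0.\]
Likewise $\det(XAX)=0$. Therefore the polynomials
\begin{equation}\label{phipsi}
\begin{aligned}
\varphi(t)&=\det(I-tAXBX)=\textstyle\sum\varphi_it^i,\\
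\psi(t)&=\det(I-tBXAX)=\textstyle\sum\psi_it^i
\end{aligned}
\end{equation}
have degree at most $n-1$. By \eqref{recip}, $\varphi\psi=1$, so
\begin{equation}\label{newton}
\sum_{j\ge1}jc_jt^j=-t\varphi'(t)\psi(t).
\end{equation}
The coefficient of $t^{2n-2}$ on the right is $-(n-1)\varphi_{n-1}\psi_{n-1}$. It vanishes because $\varphi\psi=1$ and $n\ge2$. Thus $c_{2n-2}=0$ identically, and both statements follow from \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{st}(a)]
Let $d+r=2\lfloor m/2\rfloor+4n-4$ and $r\le m$. Either $d\ge4n-4$, or $d=4n-5$ and $r$ is odd. Exchanging $(I-Y)^{-1}$ and $(I+Y)^{-1}$ multiplies $W_{d,r}$ by $(-1)^r$. So in both cases Lemma~\ref{key} gives $W_{d,r}=0$ over $\Z$, and Lemma~\ref{generic}(a) applies.
\end{proof}

\begin{Pro}\label{charp}
Let $p$ be an odd prime and $pR=0$. For all $n\ge1$ and $m\ge0$, the standard identity of degree $k=(2n-1)p+1$ holds in $M_nE^m$.
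\end{Pro}

\begin{proof}
We work over $\Lambda/p\Lambda$. Put $G_0=\sum_{d\text{ even}}W_{d,k-d}$ and $G_1=\sum_{d\text{ odd}}W_{d,k-d}$. Since $k$ is even, the supermatrix
\[D=\begin{pmatrix}Y&X\\X&-Y\end{pmatrix}\qquad\text{has}\qquad D^k=\begin{pmatrix}G_0&G_1\\-G_1&G_0\end{pmatrix}.\]
With $\str$ denoting the supertrace, it follows that
\[\delta\str D^{k+1}=2(k+1)\bigl(\tr(\delta Y\,G_0)-\tr(\delta X\,G_1)\bigr).\]
Now $k+1\equiv2\pmod p$, and partial derivatives preserve $\F$. By Lemma~\ref{generic}(a), it is enough to prove that $\str D^{k+1}\in\F$.

We use the Berezinian
\[Q(t)=\Ber(I-tD)=\frac{\det\bigl(I-tY-t^2X(I+tY)^{-1}X\bigr)}{\det(I+tY)}\]
and the series $H=(Q-1)/(Q+1)$. The coefficients of $H$ are even elements of $\Lambda/p\Lambda$ without constant term. Both $\Ber$ and $\str$ are invariant under conjugation by even supermatrices \cite{Be}.

Extend scalars to an algebraic closure of $\mathbb F_p(y_{ij})$. The $2n$ eigenvalues of $Y$ and $-Y$ are distinct, so Lemma~\ref{diag} diagonalizes $D$. Its proof shows that the conjugating supermatrix is even, so the diagonal entries are central. As $D$ anticommutes with $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, they come in opposite pairs. They are therefore $\la_1,\dots,\la_n,-\la_1,\dots,-\la_n$, where the $\la_i$ reduce to the eigenvalues of $Y$ modulo the $x_{ij}$.

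Write $\prod_i(1-t\la_i)=q_++q_-$, with $q_+$ even and $q_-$ odd as polynomials in $t$. Then $Q=(q_++q_-)/(q_+-q_-)$ and $H=q_-/q_+$, and
\begin{equation}\label{logder}
\sum_{l\ge1}\str(D^l)\,t^{l-1}=-\frac{Q'}{Q}=-\frac{2H'}{1-H^2}.
\end{equation}
On even elements, the $p$-th power map is additive and kills the terms that involve some $x_{ij}$. Hence $H^p\equiv0$ modulo $\F$. Also, $q_+^p$ is the $p$-th power of the even part of $\det(I-tY)$. So its coefficients lie in $\Lambda/p\Lambda$, and $q_+^p\equiv1$ modulo $\F$. Consequently, \eqref{logder} is congruent modulo $\F$ to $-2$ times
\[\sum_{i=0}^{(p-3)/2}q_+^pH'H^{2i}+q_+^{2p}H'H^{p-1}.\]
This series equals
\[(q_-'q_+-q_-q_+')\Biggl(\sum_{i=0}^{(p-3)/2}q_-^{2i}q_+^{p-2-2i}+(q_+q_-)^{p-1}\Biggr).\]
Both $q_\pm$ have degree at most $n$, and one has degree at most $n-1$. So we have a polynomial of degree at most $2n-2+(2n-1)(p-1)=k-2$, and the coefficient of $t^k$ in \eqref{logder} lies in $\F$.
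\end{proof}

\section{Standard identity: sharpness}
The lower bounds in Theorem~\ref{st}(b) all come from one statement.

\begin{Pro}\label{lower}
Let $p$ be an odd prime, $n\ge2$, and $r$ an even number with $2\le r\le(2n-1)(p-2)+3$. Then, for $R=\Z$, some value of $s_{r+4n-5}$ on $M_nE^r$ is not divisible by $p$.
\end{Pro}

From now on, $A=(I-Y)^{-1}$, $B=(I+Y)^{-1}$ and $L=c_{2n-3}(A,B,X)$. By \eqref{var},
\begin{equation}\label{dL}
\partial L/\partial y_{ij}=2\sum_{r\text{ even}}(W_{4n-6,r})_{ji}.
\end{equation}
So we need to compute weights in $L$. Put $N=n-1$ and index rows and columns by $0,\dots,N$. We only consider monomials that avoid row 0 of $X$, so we set this row to zero.

Take two independent Gaussian vectors $a,b$, with conjugates $\bar a,\bar b$, and put
\[\mu_{ij}=\bar a_ia_j-\bar b_ib_j,\qquad\beta_{ij}=a_ib_j-b_ia_j,\qquad\bar\beta_{ij}=\bar a_i\bar b_j-\bar b_i\bar a_j.\]
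The set $J$ below is built in the manner of Henneberg's construction of rigid graphs.

\begin{Lemma}\label{wick}
Let $n\ge3$, and let $\sigma_1,\dots,\sigma_{N-1}$ be two-element sets with $\sigma_l\subseteq\{1,\dots,l+1\}$. There is a set $J$ of $4n-6$ positions such that, for all $\alpha$, the weight of $x^Jy^\alpha$ in $L$ is $\pm4$ times
\begin{equation}\label{average}
\Biggl\langle a_0b_0\prod_{l=1}^{N-1}\bar\beta_{\sigma_l}\prod_{l=2}^{N-1}\beta_{\sigma_l}\prod_{i,j}\mu_{ij}^{\alpha_{ij}}\Biggr\rangle.
\end{equation}
\end{Lemma}

\begin{proof}
The polynomials \eqref{phipsi} have degree at most $N$, and $\varphi_N\psi_{N-1}+\varphi_{N-1}\psi_N=0$. So \eqref{newton} gives $(2N-1)L=-\varphi_N\psi_{N-1}$. Applying \eqref{gauss} to $\varphi=1/\psi$ and to $\psi=1/\varphi$, we get $\varphi_N\psi_{N-1}=\langle\omega\rangle$, where
\[\omega=\frac{(\bar bXAXw)^N}{N!}\cdot\frac{(\bar aXBXu)^{N-1}}{(N-1)!},\qquad u=Aa,\quad w=Bb.\]
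Since $\bar a_0$ and $\bar b_0$ do not occur, we may set $a_0=b_0=0$. Accordingly, delete row 0 of $X$, and delete column 0 of $A$ and $B$ to get $A^\circ$ and $B^\circ$.

We claim that, for arbitrary $A^\circ,B^\circ,u,w,\bar a,\bar b$,
\begin{equation}\label{omega}
\bar\beta_{12}^{\,2}\,\omega=\pm\det(A^\circ|w)\,\kappa\,\Theta,
\end{equation}
where
\[\kappa=\det\begin{pmatrix}B^\circ&u&w\\\bar b&0&0\end{pmatrix},\qquad
\Theta=\prod_{j=0}^N(\bar aX)_j(\bar bX)_j\prod_{i=3}^N(Xu)_i(Xw)_i.\]
Let $g$ be the $N\times N$ identity matrix with its first two rows replaced by $\bar b$ and $\bar a$. Replace $X$ by $gX$, and multiply $A^\circ,B^\circ,\bar a,\bar b$ by $g^{-1}$ on the right. This preserves $\omega$ and $\Theta$, and divides each side of \eqref{omega} by $(\det g)^2$. So we may assume that $\bar bX=\xi$ and $\bar aX=\eta$ are rows 1 and 2 of $X$. The first factor of $\omega$ is then
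\[\prod_{i=1}^N(\xi A^\circ)_i(Xw)_i=\pm\det(A^\circ|w)\,\xi_0\cdots\xi_N\,(\eta w)\prod_{i=3}^N(Xw)_i.\]
It annihilates $(Xu)_1=\xi u$, so the second factor may be replaced by $\prod_{i=2}^N(\eta B^\circ)_i(Xu)_i$. Finally,
\[(\eta w)(\eta u)\prod_{i=2}^N(\eta B^\circ)_i=\pm\kappa\,\eta_0\cdots\eta_N.\]
This proves \eqref{omega}.

To define $J$, order the rows and columns of $X$ as follows: rows 1 and 2; columns 1 and 2; column 3, row 3, \dots, column $N$, row $N$; column 0. To columns 1 and 2, assign their positions in rows 1 and 2. To columns $3,\dots,N,0$, assign their positions in the rows $\sigma_1,\dots,\sigma_{N-1}$ respectively. To rows $3,\dots,N$, assign their positions in the columns $\sigma_2,\dots,\sigma_{N-1}$ respectively. Let $J$ consist of all assigned positions.

Each position of $J$ is assigned to the later of its row and its column. Hence the coefficient of $x^J$ in $\Theta$ is a block triangular determinant with $2\times2$ diagonal blocks. It equals $\pm\bar\beta_{12}^{\,2}\,\Pi(u,w)$, where $\Pi(a,b)$ is the product of the $\bar\beta$'s and $\beta$'s in \eqref{average}.

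For $w=Bb$, a column operation gives $\kappa=\pm(\bar bb)\det(B^\circ|u)$. The polynomial
\[F=\det(A^\circ|w)\det(B^\circ|u)\,\Pi(u,w)\]
has degree $N-1$ in $b$, so $\langle(\bar bb)F\rangle=(2N-1)\langle F\rangle$ by \eqref{radial}. Thus the coefficient of $x^J$ in $L$ is $\pm\langle F\rangle$. Since $A^{-1}+B^{-1}=2I$ and $b_0=0$, we have
\begin{equation}\label{cramer}
\det(A^\circ|w)=\pm\det A\cdot(A^{-1}w)_0=\pm2w_0\det A.
\end{equation}
Similarly, $\det(B^\circ|u)=\pm2u_0\det B$. We may now restore $a_0$ and $b_0$, since their conjugates are still absent. By \eqref{gauss},
\[\langle F\rangle=\pm4\Bigl\langle a_0b_0\,\Pi(a,b)\exp\sum y_{ij}\mu_{ij}\Bigr\rangle.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Put $\rho=r+1$. It suffices to find a monomial of $y$-degree $\rho$ whose weight in $L$ is not divisible by $p$. Indeed, \eqref{dL} and Lemma~\ref{generic}(b) then give a value of $s_{r+4n-6}$ that is not divisible by $p$. This degree is even, so the same value is taken by $s_{r+4n-5}$.

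\medskip
\emph{Case 1: $n=2$.} Put $\tau=\tr Y$ and $\Delta=\det Y$. The coefficient of $x_{10}x_{11}$ in $L=\tr(AXBX)$ is $\pm\det(A^\circ|B^\circ)$. By \eqref{cramer}, this is $\pm2y_{01}$ times
\[\det A\det B=\frac1{(1+\Delta)^2-\tau^2}=\sum_{i\ge0}\tau^{2i}(1+\Delta)^{-2-2i}.\]
Modulo $\F$, we have $\tau^p\equiv\Delta^p\equiv0$, so the last surviving term is $\tau^{p-1}(1+\Delta)^{-1}$. The following monomials therefore have coefficient $\pm1$ modulo $p$:
\begin{itemize}
\item $y_{00}^r$, for $r\le p-1$;
\item $y_{00}^{p-1}(y_{01}y_{10})^j$, for $r=p-1+2j$ with $1\le j\le p-2$;
\item $y_{00}^{p-1}y_{11}^2(y_{01}y_{10})^{p-2}$, for $r=3p-3$, where the whole component is $\tau^{p-1}\Delta^{p-1}$.
\end{itemize}
After multiplication by $y_{01}$, all exponents are still less than $p$. This covers the whole range of $r$.

\medskip
For $n\ge3$, we evaluate \eqref{average} one index at a time. Write $\langle\cdot\rangle_i$ for the average over $a_i,b_i$, and put $\nu_i=\bar a_ia_i+\bar b_ib_i$. By \eqref{radial}, a factor $\nu_i^k$ multiplies the average of a form of degree $l$ in $(a_i,b_i)$ by $(l+2)_k$. Also,
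\[\langle\ell^{\,l}\ell_1\cdots\ell_l\rangle_i=l!\prod_j\langle\ell\ell_j\rangle_i\]
if $\ell$ is linear in $(a_i,b_i)$ and the $\ell_j$ are linear in $(\bar a_i,\bar b_i)$, or vice versa.

\medskip
\emph{Case 2: $n\ge3$ and $3\le\rho\le3p-4$.} Let $c=1$ if $p\ge5$, and $c=2$ if $p=3$. Write $N-1=l_1+\dots+l_{q-1}$, where all terms equal $c$ except possibly the last, which lies between 1 and $c$. Put $l_q=0$. For the $\sigma$'s, take $\{1,2\}$ repeated $l_1$ times, then $\{2,3\}$ repeated $l_2$ times, and so on. Let
\[y^\alpha=y_{12}\,y_{01}^{s+2}\,y_{10}^s\,y_{00}^t,\qquad t=\min(\rho-3,p-1),\quad s=(\rho-3-t)/2.\]
Then $t$ is even, $s\le p-3$, and $s>0$ only if $t=p-1$.

For $i=q-1,\dots,2$ in turn, we have
\[\bigl\langle\nu_{i+1}^{l_{i+1}}(\beta_{i,i+1}\bar\beta_{i,i+1})^{l_i}\bigr\rangle_{i+1}=(l_i+2)_{l_{i+1}}\,l_i!\,\nu_i^{l_i}.\]
The remaining three steps are
\begin{align*}
\bigl\langle\nu_2^{l_2}\bar\beta_{12}^{\,l_1}\beta_{12}^{l_1-1}\mu_{12}\bigr\rangle_2&=-2(l_1+2)_{l_2}\,l_1!\,\nu_1^{l_1-1}\bar a_1\bar b_1,\\
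\bigl\langle\nu_1^{l_1-1}\bar a_1\bar b_1\mu_{10}^s\mu_{01}^{s+2}\bigr\rangle_1&=-(s+4)_{l_1-1}\,(s+2)!\,\nu_0^s\bar a_0\bar b_0,\\
\bigl\langle\nu_0^sa_0\bar a_0b_0\bar b_0\mu_{00}^t\bigr\rangle_0&=(t+4)_s\,t!\,(t/2+1).
\end{align*}
The last step uses $\sum_{i=0}^t(-1)^i(i+1)(t-i+1)=t/2+1$.

None of the numerical factors is divisible by $p$. Each $(l_i+2)_{l_{i+1}}$ is 1 or 3 if $p\ge5$, and is 1, 4 or 20 if $p=3$. The factor $(s+4)_{l_1-1}$ is 1 unless $p=3$, when it may be 4. If $s>0$, then $(t+4)_s=(p+3)\cdots(p+s+2)$ with $s+2<p$. The other factors are clearly prime to $p$.

\medskip
\emph{Case 3: $n\ge3$ and $3p-2\le\rho\le(2n-1)(p-2)+4$.} Write
\[N-2=(p-1)g+l,\qquad\rho=3p-2-2l+2\bigl((p-1)h+s\bigr),\]
with $0\le l,s\le p-2$. The bounds on $\rho$ give $0\le h\le N-2-g$, so $q=g+h+2\le N$. For the $\sigma$'s, take $\{1,2\}$ repeated $l+1$ times, then each of $\{2,3\},\dots,\{g+1,g+2\}$ repeated $p-1$ times. Put $\varepsilon=1$ if $s\le p-3$, and $\varepsilon=0$ if $s=p-2$. Let
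\[y^\alpha=y_{\varepsilon\varepsilon}\,y_{01}^{s+1}y_{10}^s\,y_{02}\,(y_{12}y_{21})^{p-2-l}\,y_{qq}^{p-1}\prod_{i=g+2}^{q-1}(y_{i,i+1}y_{i+1,i})^{p-1}.\]
This monomial has degree $\rho$. All congruences below are modulo $p$.

We have $\mu_{ii}^{p-1}\equiv\sum_{k=0}^{p-1}(\bar a_ia_i)^k(\bar b_ib_i)^{p-1-k}$. Among monomials of degree $2p-2$ in $(a_i,b_i)$, only $(a_i\bar a_ib_i\bar b_i)^{p-1}$ has nonzero average modulo $p$, and its average is $(p-1)!^2\equiv1$. This gives the following rule. If $F$ has integer coefficients and degree $p-1$ in each of $(a_i,b_i)$ and $(\bar a_i,\bar b_i)$, then $\langle\mu_{ii}^{p-1}F\rangle_i$ is congruent to the constant term in $\zeta$ of $F$ evaluated at
\[(a_i,b_i,\bar a_i,\bar b_i)=(1,\zeta,1,\zeta^{-1}).\]
At this point, for $j\ne i$,
\[\mu_{ji}=\zeta\bar\beta_{ji}=\bar a_j-\zeta\bar b_j,\qquad\mu_{ij}=\zeta^{-1}\beta_{ji}=a_j-\zeta^{-1}b_j.\]
Hence both $F=(\mu_{ji}\mu_{ij})^{p-1}$ and $F=(\bar\beta_{ji}\beta_{ji})^{p-1}$ give $\langle\mu_{ii}^{p-1}F\rangle_i\equiv\mu_{jj}^{p-1}$. Averaging over the indices $q,q-1,\dots,3$ thus leaves the factor $\mu_{22}^{p-1}$.

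At the index 2, we apply the rule to $\bar\beta_{12}^{\,l+1}\beta_{12}^l(\mu_{12}\mu_{21})^{p-2-l}\mu_{02}$. It shows that \eqref{average} is congruent to the constant term of
\[\zeta^{-1}\bigl\langle(\bar a_1-\zeta\bar b_1)^{p-1}(a_1-\zeta^{-1}b_1)^{p-2}(\bar a_0-\zeta\bar b_0)\,a_0b_0\,\mu_{01}^{s+1}\mu_{10}^s\mu_{\varepsilon\varepsilon}\bigr\rangle.\]
The substitution $b\mapsto\zeta b$, $\bar b\mapsto\zeta^{-1}\bar b$ preserves averages and shows that this does not depend on $\zeta$. Set $\zeta=1$ and make the unitary change of variables $a=(z+w)/\sqrt2$, $b=(z-w)/\sqrt2$. Then $\mu_{ij}=\bar z_iw_j+\bar w_iz_j$, and we obtain $2^{p-2}\Gamma$, where
\[\Gamma=\bigl\langle(z_0^2-w_0^2)\,\bar w_0\,\bar w_1^{p-1}w_1^{p-2}\,\mu_{01}^{s+1}\mu_{10}^s\mu_{\varepsilon\varepsilon}\bigr\rangle.\]
Terms with a further factor $\bar w_1$ have average divisible by $p$. So we may replace $\mu_{10}$ by $\bar z_1w_0$ and $\mu_{11}$ by $\bar z_1w_1$. Moreover, the exponent of $w_1$ must be exactly $p-1$.

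If $\varepsilon=1$, only the term $(\bar w_0z_1)^{s+1}$ of $\mu_{01}^{s+1}$ contributes, and
\[\Gamma\equiv-(p-1)!\,(s+1)!\,(s+2)!.\]
This is nonzero modulo $p$ because $s\le p-3$.

If $\varepsilon=0$, only the term $(s+1)\bar z_0w_1(\bar w_0z_1)^s$ contributes, and
\begin{align*}
\Gamma&\equiv(p-1)!\,(s+1)!\,\bigl\langle(z_0^2-w_0^2)\,\bar z_0\bar w_0^{s+1}w_0^s\,(\bar z_0w_0+\bar w_0z_0)\bigr\rangle\\
&=(p-1)!\,(s+1)!\,\bigl(2(s+1)!-(s+2)!\bigr).
\end{align*}
As $s=p-2$, this is congruent to $2(p-1)!^3\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{st}(b)]
The upper bounds are Theorem~\ref{st}(a) and Proposition~\ref{charp}. For odd $p$, apply Proposition~\ref{lower} with
\[r=\min\bigl(2\lfloor m/2\rfloor,\ (2n-1)(p-2)+3\bigr).\]
Then $E^r\subseteq E^m$, and $r+4n-4$ is the stated minimum. In characteristic zero, apply it with $r=2\lfloor m/2\rfloor$ and any sufficiently large prime; this recovers the lower bound of \cite{BM}.
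\end{proof}

The cases left out of Theorem~\ref{st} are simpler. For $m\le1$, the ring $E^m$ is commutative and the minimal degree is $2n$. For $n=1$, it is $2\lfloor m/2\rfloor+2$ in characteristic zero and $\min(2\lfloor m/2\rfloor+2,\,p+1)$ in odd characteristic. This follows from \cite[Propositions 8 and 9]{F} and Proposition~\ref{charp}.

Thus the minimal Cayley--Hamilton identity over $R$, the minimal Capelli identity and the minimal standard identity are now known for all $n$, all $m$ and every field $R$. We have not shown that the degree in Theorem~\ref{CH}(b) is minimal.

\begin{Prob}
Let $R=\Q$ and let $m$ be large. Is there a matrix in $M_nE^m$ that satisfies no monic polynomial with even coefficients of degree less than $n(n+1)$?
\end{Prob}

\begin{thebibliography}{99}

\bibitem{AL} S.\ A.\ Amitsur and J.\ Levitzki, Minimal identities for algebras, Proc.\ Amer.\ Math.\ Soc.\ 1 (1950), 449--463.

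\bibitem{BM} B.\ A.\ Bal\'azs and Sz.\ M\'esz\'aros, The minimal degree standard identity on $M_nE^2$ and $M_nE^3$, arXiv:1901.07085.

\bibitem{Be} F.\ A.\ Berezin, Introduction to Superanalysis, Reidel, Dordrecht, 1987.

\bibitem{F} P.\ E.\ Frenkel, Polynomial identities for matrices over the Grassmann algebra, arXiv:1511.05540.

\bibitem{GS} A.\ Giambruno and S.\ K.\ Sehgal, On a polynomial identity for $n\times n$ matrices, J.\ Algebra 126 (1989), 451--453.

\bibitem{K} A.\ R.\ Kemer, The standard identity in characteristic $p$: a conjecture of I.\ B.\ Volichenko, Israel J.\ Math.\ 81 (1993), 343--355.

\bibitem{LL} A.\ Lebedev and D.\ Leites, The Dzhumadildaev brackets: a hidden supersymmetry of commutators and the Amitsur--Levitzki-type identities, arXiv:1906.01380.

\bibitem{MMSzW} L.\ M\'arki, J.\ Meyer, J.\ Szigeti and L.\ van Wyk, Matrix representations of finitely generated Grassmann algebras and some consequences, arXiv:1307.0292.

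\bibitem{Ro} S.\ Rosset, A new proof of the Amitsur--Levitski identity, Israel J.\ Math.\ 23 (1976), 187--188.

\bibitem{Sz} J.\ Szigeti, New determinants and the Cayley--Hamilton theorem for matrices over Lie nilpotent rings, Proc.\ Amer.\ Math.\ Soc.\ 125 (1997), 2245--2254.

\end{thebibliography}

\end{document}
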